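# Which Growing Graphs Guarantee Equilibria in Temporal Diffusion and Voronoi Games?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boehmer et al. (IJCAI 2021) proved that 2-player temporal diffusion and Voronoi games have Nash equilibria on monotonically growing trees and cycles. We determine how far this guarantee extends. One short argument for both games extends it to cycles with a pendant vertex, while two pendant vertices can destroy it. For vertex-weighted games we classify all underlying graphs. Equilibria are guaranteed in the diffusion game exactly if there is no cycle of length at least four, and in the Voronoi game exactly on trees and the triangle. For the unweighted Voronoi game, cycles are the only large 2-connected graphs with this guarantee, apart from one undecided graph of each order. Finally, we prove the conjecture of Boehmer et al. on non-strict Voronoi games, for all monotonically growing graphs and any number of players.

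## 1 Introduction

Diffusion games and Voronoi games model parties that compete for influence in a network. Each player picks a vertex, her influence spreads along the edges, and she is paid for the vertices she obtains. In a temporal graph the edges change over time, which can destroy Nash equilibria even on a path. A natural restriction is that edges, once present, remain present. We ask which underlying graphs then guarantee an equilibrium, regardless of when their edges appear.

**Related work.** Diffusion games are due to Alon et al. [1], and equilibria of Voronoi games on graphs were studied by Dürr and Thang [4]. In the static 2-player diffusion game, equilibria exist on trees and cycles [10] and on block graphs [6], and they always lie within one block [5]. Static games with vertex weights are considered in [7, 8].

The temporal games were introduced by Boehmer et al. [2]. Their main theorems establish equilibria for both games on monotonically growing cycles. They also treat growing trees, with an $O(n^2)$-time algorithm for the Voronoi game, and conjecture that this tree result remains true for non-strict walks. Pawlowski and Froese [9] found a growing $3\times4$ grid without a Voronoi equilibrium. By adding late edges, they obtained cliques and complete multipartite graphs without one. We are not aware of further positive results for these two games on growing graphs.

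**Our contributions.** Table 1 gives an overview. Theorem 4 strengthens both cycle theorems of [2]. Theorem 9 is a complete classification for weighted games, and Corollary 16 is its unweighted counterpart for graph classes. Theorem 14 is a converse to the Voronoi cycle theorem, and Theorem 17 settles the conjecture. Along the way, we reduce the running time on trees to $O(n\log n)$. We do not obtain a classification of all individual graphs for unit weights.

| Setting | Diffusion | Voronoi |
|---|---|---|
| Trees, cycles | ✓ [2] | ✓ [2] |
| Cycle with one pendant vertex | ✓ (Thm. 4) | ✓ (Thm. 4) |
| Cycle with two pendant vertices | ✗ (Thm. 8) | ✗ (Thm. 8) |
| Arbitrary vertex weights | iff no cycle of length $\ge4$ (Thm. 9) | iff tree or triangle (Thm. 9) |
| Hamiltonian, $n\ge10$ | | iff cycle (Thm. 14) |
| Large 2-connected, other than $\Theta_n$ | | iff cycle (Thm. 14) |
| Non-strict walks, $k$ players | | all graphs (Thm. 17) |

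*Table 1: When an equilibrium is guaranteed on monotonically growing graphs. The graph $\Theta_n$ is a cycle with one duplicated vertex.*

**Organization of the paper.** Section 2 defines the games and collects basic tools. Section 3 treats cycles with pendant vertices, Section 4 weighted games, and Section 5 2-connected graphs. Section 6 deals with non-strict walks.

## 2 Preliminaries

### 2.1 Temporal graphs

A *monotonically growing* temporal graph consists of an underlying graph $G=(V,E)$ and a *schedule*, which gives each edge $e$ an appearance time $\tau_e\in\{1,2,\dots\}$. The layer $G_t$ contains the edges with $\tau_e\le t$. A walk that is at one end of $e$ at time $t$ can reach the other end at time $\max\{t+1,\tau_e\}$. The earliest arrival time at $v$ when starting from $x$ at time $0$ is $\mathrm{td}(x,v)$. Outside Section 6, $G$ is connected and has at least two vertices.

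### 2.2 Games on temporal graphs

Two players choose positions $x,y\in V$. If $x=y$, they win nothing. Otherwise the rules are as follows.

- In the *Voronoi game*, the player at $x$ wins $v$ if $\mathrm{td}(x,v)<\mathrm{td}(y,v)$.
- In the *diffusion game*, each position has its player's color. In step $t$, an uncolored vertex whose neighbors in $G_t$ show exactly one player's color takes that color. If they show both colors, it turns gray, and gray does not spread. Each player wins the vertices of her color.

Let $U(x,y)$ be the set won by $x$ against $y$. Her payoff is $u(x,y)=\mu(U(x,y))$, where $\mu$ assigns positive weights to the vertices. The games of [2] have *unit weights*, $\mu\equiv1$. We write
$$\beta(y)=\max_x u(x,y),\qquad \Delta(x,y)=u(x,y)-u(y,x).$$
A position $x$ is a *best response* to $y$ if $u(x,y)=\beta(y)$. A *Nash equilibrium* is a pair of mutual best responses, and these are necessarily distinct vertices.

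We call $G$ *stable* for a game if, with unit weights, every schedule admits an equilibrium. We call it *weight-stable* if every schedule admits one for all weights.

**Lemma 1.** *In the diffusion game, let $c\ne y$, and let $x$ lie in a component $K$ of $G-c$ that does not contain $y$. Then $U(x,y)\subseteq U(c,y)$.*

*Proof.* Position $c$ colors all of $K$. If $x$ does not color $c$, she colors nothing outside $K$, and we are done.

Otherwise let $A_t$ and $B_t$ be the sets colored by the two players by time $t$. A vertex other than the positions belongs to $A_t$ exactly if, for some $s\le t$, it has a neighbor in $G_s$ belonging to $A_{s-1}$ and none belonging to $B_{s-1}$. The same holds with $A$ and $B$ exchanged. By induction on $t$, moving from $x$ to $c$ can only enlarge $A_t\setminus K$ and shrink $B_t$. ∎

### 2.3 Boundaries

This subsection concerns the Voronoi game. Following [2], an edge $e$ is a *boundary* of $x$ if $x$ reaches one of its ends before time $\tau_e$. Deleting all boundaries of $x$ leaves the *boundary components* of $x$. The one containing $y$ is denoted $J_x(y)$, so $J_x(x)=\{x\}$.

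We say that a boundary component $J$ is *entered through* the boundary $e=\{b,b'\}$ if $b'\in J$ and $\mathrm{td}(x,v)=\tau_e+\mathrm{dist}_J(b',v)$ for all $v\in J$. Here distances are measured along non-boundary edges. Part (a) below, and part (c) for trees, are from [2, Section 4.3].

**Lemma 2.**

- (a) *$U(y,x)\subseteq J_x(y)$.*
- (b) *If $z\notin J_x(y)$, then $U(z,x)\subseteq U(z,y)$.*
- (c) *Let $J$ be entered through $\{b,b'\}$. If $\mathrm{td}(y,b')<\mathrm{td}(x,b')$, then $U(y,x)=J$. In particular, every best response to $x$ that lies in $J$ wins all of $J$.*

*Proof.* (a) A walk leaving $J_x(y)$ crosses a boundary $e$ at time at least $\tau_e$. By then $x$ has reached both ends of $e$.

(b) Let $v\in U(z,x)$. By (a), $v\notin U(y,x)$. Hence $\mathrm{td}(z,v)<\mathrm{td}(x,v)\le\mathrm{td}(y,v)$.

(c) Each edge of a shortest path from $b'$ inside $J$ is present when $x$ arrives at its first end. So a player who is ahead at $b'$ stays ahead. For the last claim, note that position $b'$ wins $J$, and apply (a). ∎

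**Lemma 3.** *Let $y$ be a best response to $x$ with $\beta(x)\le\beta(y)$ and $U(x,y)=J_y(x)$. Suppose that $(x,y)$ is not an equilibrium, and let $z$ be any best response to $y$. Then $\beta(y)=\beta(x)$, and $z$ is a best response to $x$. If, moreover, $U(z,x)=J_x(z)$ and $U(y,z)=J_z(y)$, then $(y,z)$ is an equilibrium.*

*Proof.* Since $u(z,y)>u(x,y)$, Lemma 2(a) gives $z\notin J_y(x)$. By Lemma 2(b), $U(z,y)\subseteq U(z,x)$, and so
$$\beta(y)\le u(z,x)\le\beta(x)\le\beta(y).$$
Thus equality holds throughout, and $U(z,y)=U(z,x)$.

Under the additional assumptions, $y\notin U(z,y)=J_x(z)$. Lemma 2(b) then gives $u(y,z)\ge u(y,x)=\beta(y)$. Against $z$, a position $w\in J_z(y)$ earns at most $u(y,z)$ by Lemma 2(a). Any other $w$ earns $u(w,z)\le u(w,y)\le\beta(y)$ by Lemma 2(b). ∎

## 3 Cycles with pendant vertices

All weights in this section are $1$.

### 3.1 One pendant vertex

**Theorem 4.** *A cycle with at most one pendant vertex is stable for both the diffusion game and the Voronoi game.*

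Let the cycle have vertices $1,\dots,n$, and let the pendant vertex $p$, if present, be attached to $q$. We may assume that $\{n,1\}$ has the latest appearance time $\tau$ among the cycle edges.

It suffices to consider positions on the cycle, since every cycle vertex has a best response on the cycle. Indeed, if position $p$ does not win $q$, it earns at most $1$. If it does win $q$, then position $q$ wins a superset. This is clear for the Voronoi game and follows from Lemma 1 for the diffusion game.

The proof has three parts. Part I computes payoffs from the intervals that the players reach before the cycle closes. These intervals, and the idea of comparing their sizes, come from [2]. Part II handles nested intervals, and Part III rules out cycles of best responses.

**Part I: Payoffs.** Unroll the cycle to the path $\mathbb Z$ with periodic appearance times. Let $t_x(v)$ be the arrival time from $x$ at $v$ on this path, and set
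$$I(x)=[l_x,r_x]=\{v: t_x(v)\le\tau-1\}.$$
Both $l_x$ and $r_x$ are nondecreasing in $x$, and $I(x)\subseteq[1,n]$ for $x\in[1,n]$. All edges are present from time $\tau$ on. Therefore
$$t_x(v)\le\tau-1+v-r_x\quad(v\ge x),\qquad t_x(v)\le\tau-1+l_x-v\quad(v\le x),\tag{1}$$
with equality outside $I(x)$.

For $x<y$, say that $x$ *catches* $y$ if $t_x(v)=t_y(v)$ for some $v\ge y$. Such an equality persists for all larger $v$, so by (1) it occurs exactly if $r_x=r_y$. Looking at where it first occurs, we see that $x$ catches $y$ exactly if some edge $e=\{w,w+1\}$ with $w\ge y$ satisfies $t_x(w)<\tau_e$. Such an edge has $w\le r_x$. The mirrored statements hold for catching towards the left.

On $[x,y]$, the function $t_x-t_y$ is strictly increasing. Let the *meeting point* $m(x,y)$ be its zero or, if there is none, the half-integer at which it changes sign.

**Lemma 5.** *Let $x<y$ and $m=m(x,y)$. If $r_x<r_y$, then $2m\le r_x+l_y$. If $l_x<l_y$, then $2m\ge r_x+l_y$.*

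*Proof.* We first show that $t_x(\lceil m\rceil)=t_y(\lfloor m\rfloor)$. This is clear for integral $m$. If $m=v+\frac12$, then $t_x(v+1)=\max\{t_x(v)+1,\tau_{\{v,v+1\}}\}\le t_y(v)$, and the reverse inequality is symmetric.

Let $r_x<r_y$. For $w\ge\lceil m\rceil$, the edge $\{w,w+1\}$ is present at time $t_x(w)$. For $w<y$ this holds because $y$ has already crossed it, and for $w\ge y$ because $x$ does not catch $y$. So $x$ never waits from $\lceil m\rceil$ on, and (1) is tight there. Hence
$$\tau-1+\lceil m\rceil-r_x=t_x(\lceil m\rceil)=t_y(\lfloor m\rfloor)\le\tau-1+l_y-\lfloor m\rfloor .$$
The second claim is the mirror image of the first. ∎

Now let $1\le x<y\le n$. Both inequalities of Lemma 5 apply to $y$ and $x+n$, so the second meeting point is
$$m'=m(y,x+n)=(r_y+l_x+n)/2.$$
The *arc* of $x$ consists of the integers strictly between $m'-n$ and $m(x,y)$. The arc of $y$ consists of those strictly between $m(x,y)$ and $m'$.

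In the diffusion game, each player wins her arc, and $p$ goes with $q$. In the Voronoi game, each player wins the part of her arc on which she is not caught. In particular, $x$ wins her whole arc if $l_x<l_y$, and $y$ wins hers if $r_x<r_y$. The winner of $q$ then also wins $p$ exactly if the loser reaches $q$ no earlier than $\tau_{\{q,p\}}$.

Call two positions *incomparable* if neither interval contains the other. For $x<y$ this means $l_x<l_y$ and $r_x<r_y$.

Set $d(x)=\mathrm{td}(x,p)$ in the Voronoi game and $d(x)=\mathrm{td}(x,q)$ in the diffusion game. If there is no pendant vertex, set $d\equiv0$. In both games, $d(x)<d(y)$ implies that $x$ wins $p$. For incomparable positions the converse holds too.

**Lemma 6.**

- (a) *If $x$ and $y$ are incomparable, then $x$ wins $(n+|I(x)|-|I(y)|-g)/2$ cycle vertices, where $g$ is the number of integral meeting points. Consequently,*
$$\Delta(x,y)=|I(x)|-|I(y)|+\operatorname{sgn}(d(y)-d(x)).$$
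- (b) *If $I(y)\subsetneq I(x)$, then the cycle vertices contribute at least $|I(x)|-|I(y)|$ to $\Delta(x,y)$.*
- (c) *If $I(y)\subseteq I(x)$ and $z$ is incomparable with $x$, then $z$ is incomparable with $y$, and $U(y,z)\subseteq U(x,z)$.*

*Proof.* For (a) and (b), assume by symmetry that $x<y$. An arc contains as many integers as its length minus $g/2$. In (a) we have $2m(x,y)=r_x+l_y$, and both players win their arcs. In (b) we have $2m(x,y)\ge r_x+l_y$, and $x$ wins her arc. Both claims follow.

For (c), assume $x<z$. Then $r_y\le r_x<r_z$, so $y<z$. Suppose that $l_y=l_z$. Then $x<y$, and $y$ is caught both by $x$ and by $z$. So there are edges $e=\{w,w+1\}$ and $e'=\{w'-1,w'\}$ with
$$w'\le y\le w,\qquad t_x(w)<\tau_e,\qquad t_z(w')<\tau_{e'}.$$
Since $x$ and $z$ do not catch each other, both edges lie between them. Thus $x$ crosses $e'$ on her way to $w$, which gives $\tau_{e'}<\tau_e$. Symmetrically $\tau_e<\tau_{e'}$, a contradiction.

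So $y$ and $z$ are incomparable. Against $z$, the arc of $y$ has ends $(r_z+l_y-n)/2$ and $(r_y+l_z)/2$, and it lies inside the arc of $x$. Whether the winner of $q$ also wins $p$ depends only on $z$. ∎

**Part II: Nested intervals.** For each inclusion-maximal interval $I(\cdot)$, choose as its *representative* a position with this interval that minimizes $\beta$.

**Lemma 7.** *If no best response to a representative $x$ is incomparable with $x$, then the game has an equilibrium.*

*Proof.* Let $y$ be a best response to $x$. Then $I(y)\subseteq I(x)$. By symmetry let $x<y$, so that $r_y=r_x$. We begin with one preparation for each game.

In the diffusion game, the arc of $x+1$ against $x$ contains that of $y$. So we take $y=x+1$.

In the Voronoi game, we use the following fact. If $z\ne x$ and $I(z)\subseteq I(x)$, then $x$ catches $z$. Hence the cycle vertices of $J_x(z)$ form a subinterval of $I(x)$ on one side of $x$, and $J_x(z)$ is entered through the boundary next to it that faces $x$.

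Let $e=\{b,b+1\}$ be this boundary for $J_x(y)$. By Lemma 2(c), $y$ reaches $b+1$ before time $\tau_e$, so $e$ is also a boundary of $y$. To reach $b$, she must cross $e$ or $\{n,1\}$. Therefore $\mathrm{td}(x,b)<\tau_e\le\mathrm{td}(y,b)$, and $m(x,y)=b+\frac12$.

*Case 1: $I(y)\subsetneq I(x)$.* We show that $(x,y)$ is an equilibrium, that is, $u(z,y)\le u(x,y)$ for all $z\notin\{x,y\}$.

First let $z$ be incomparable with $x$, and consider the identity
$$\Delta(y,x)+\Delta(z,y)+\Delta(x,z)=[u(y,x)-u(z,x)]+[u(z,y)-u(x,y)]+[u(x,z)-u(y,z)].$$
By Lemma 6, the cycle vertices contribute at most $0$ to the left side. The vertex $p$ contributes at most $1$: if its contributions to the last two terms have a positive sum, then $d(x)<d(y)$, and it contributes $-1$ to the first. On the right, the first bracket is at least $1$ by assumption, and the third is nonnegative by Lemma 6(c). So the second bracket is at most $0$.

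Now let $I(z)\subseteq I(x)$. We treat the two games separately.

*Diffusion game.* If $z<x$, then $l_z=l_x$, and the arc of $z$ against $y$ lies inside that of $x$. Let $z>y$. Lemma 5 gives $r_x+l_y\le2x+1$. So the arc of $z$ lies strictly between $x+\frac32$ and $x+\frac{n+1}2$, and it has at most $\lfloor n/2\rfloor-1$ vertices. As $l_x<l_y$, the arc of $x$ contains all integers in $(x-\frac n2,x]$. Hence $u(z,y)\le\lfloor n/2\rfloor\le u(x,y)$, even if $z$ wins $p$.

*Voronoi game.* Position $x$ wins her whole arc, which contains $[l_x,b]$. If $z\le b$, it follows that $J_x(z)\subseteq U(x,y)$. This includes $p$, because $p\in J_x(z)$ implies $\tau_{\{q,p\}}\le\mathrm{td}(x,q)<\mathrm{td}(y,q)$. Hence
$$U(z,y)\subseteq U(z,x)\cup U(x,y)=U(x,y).$$
If $z>b$, then $x$ catches $\max\{y,z\}$ at an edge that is also a boundary of $y$. This edge and $e$ separate $z$ from $x$. By Lemma 2(b), $u(z,y)\le u(z,x)\le u(y,x)$. Finally, Lemma 6(b) gives $\Delta(x,y)\ge1-1=0$, so $u(y,x)\le u(x,y)$.

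*Case 2: $I(y)=I(x)$.* By the choice of the representative, $\beta(x)\le\beta(y)$.

*Diffusion game.* Let $z\notin\{x,y\}$. If $z$ is incomparable with $x$, it has the same arc against $x$ and against $y$, so $u(z,y)<\beta(x)$. If $I(z)\subseteq I(x)$ and $z>y$, its arc against $y$ is a proper subset of the arc of $y$ against $x$, so again $u(z,y)<\beta(x)$. Neither kind of position can be a best response to $y$. The remaining $z$ have $l_z=l_x$ and $z<x$, and their arcs lie inside that of $x$. Thus $(x,y)$ is an equilibrium.

*Voronoi game.* Since $I(x)\subseteq I(y)$ and $x$ wins $b$, the component $J_y(x)$ is entered through $e$. By Lemma 2(c), $U(x,y)=J_y(x)$.

Suppose that $(x,y)$ is not an equilibrium. By Lemma 3, $\beta(y)=\beta(x)$, and all best responses to $y$ are best responses to $x$. So $y$ satisfies the same assumptions as $x$. Let $z$ be a best response to $y$. If $I(z)\subsetneq I(y)$, then Case 1 applies to $(y,z)$. Otherwise $U(y,z)=J_z(y)$ by the argument just given, and $U(z,x)=J_x(z)$ by Lemma 2(c). Now Lemma 3 shows that $(y,z)$ is an equilibrium. ∎

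**Part III: Cycles of best responses.**

*Proof of Theorem 4.* Suppose that there is no equilibrium. By Lemma 7, every representative $x$ has an incomparable best response $y$. By Lemma 6(c), the representative of a maximal interval containing $I(y)$ is also a best response to $x$, and it is incomparable with $x$.

Iterating, we find representatives $x_0,\dots,x_{k-1}$, indexed modulo $k$, such that $x_{i+1}$ is an incomparable best response to $x_i$. Since $(x_{i-1},x_i)$ is not an equilibrium,
$$u(x_{i+1},x_i)\ge u(x_{i-1},x_i)+1.$$
Summing over $i$ gives $\sum_i\Delta(x_{i+1},x_i)\ge k$. By Lemma 6(a), this sum equals $\sum_i\operatorname{sgn}(d(x_i)-d(x_{i+1}))$. The latter is less than $k$, because $d$ cannot decrease all the way around a cycle. ∎

### 3.2 Two pendant vertices

The following schedules are used again in Section 5. Take a cycle of length $n$ with trees attached, and partition the cycle into paths, called *segments*. Edges between segments appear at a time $T>|V|$, and all other edges appear at time $1$. A position in an attached tree counts as a position in the segment to which the tree is attached.

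The intervals $I(x)$ are now the segments. By Lemma 6(a), in both games a position in $X$ earns
$$\frac{n-|Y|}2+\left(\frac{|X|-g(X,Y)}2+h(X,Y)\right)\tag{2}$$
against a position in $Y\ne X$. Here $g(X,Y)$ counts those of the two paths between $X$ and $Y$ that have even length. The term $h(X,Y)$ counts the off-cycle vertices whose attachment vertex is strictly closer to $X$ than to $Y$. We call the expression in parentheses the *score* of $X$ against $Y$.

**Theorem 8.** *The 10-cycle with two pendant vertices at one vertex is stable for neither game.*

*Proof.* Number the cycle $0,\dots,9$ and attach the pendant vertices to $0$. Let $S=\{2,3,4\}$ and $S'=\{5,6,7\}$ be segments, and let all other segments be singletons. Formula (2) gives these payoffs for the column position.

| Opponent | $0$ | $1$ | $S$ | $S'$ | $8$ | $9$ |
|---|---|---|---|---|---|---|
| $0$ | – | 5 | 5 | **6** | 4 | 5 |
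| $1$ | **7** | – | 6 | 5 | 5 | 4 |
| $S$ | 5 | **6** | – | 5 | 3 | **6** |
| $S'$ | 6 | 5 | **7** | – | 6 | 5 |
| $8$ | 6 | **7** | 5 | 6 | – | **7** |
| $9$ | **7** | 4 | 6 | 5 | 5 | – |

No two segments are mutually best, and every position has a response that earns at least $6$.

It remains to consider two players in the same segment. In segment $0$, one of them is on a pendant vertex and earns $1$. In $S$ or $S'$, nobody wins the vertex opposite the center of the segment, so together they earn at most $11$. In both cases some player can improve. ∎

## 4 Games with vertex weights

**Theorem 9.** *A connected graph is*

- (a) *weight-stable for the diffusion game if and only if it has no cycle of length at least four;*
- (b) *weight-stable for the Voronoi game if and only if it is a tree or a triangle.*

We first prove necessity and then give algorithms for the positive cases.

### 4.1 Graphs without equilibria

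A *gadget* is a graph $H$ on the disjoint union of a set $A$, a vertex $b$, and a set $C$. Fix $T>|C|$. The edges of $H$ are as follows:

- a tree on $A$ rooted at $a$, in which the edge leading down to depth $i$ appears at time $T+i-1$;
- a tree on $C$, whose edges appear at time $1$;
- the edges $\{a,b\}$ and $\{b,c\}$ for some $c\in C$, appearing at time $T$;
- further edges, called *shortcuts*, from $C\cup\{a,b\}$ to $C$, appearing at time $T+1$ or later.

**Lemma 10.** *Suppose that $\mu(A)>\mu(C)$, and that the vertices of $C$ that $b$ fails to win against $a$ have total weight more than $\mu(b)$. If $A=\{a\}$ or all weights are $1$, then the Voronoi game on $H$ has no equilibrium. If $H$ is a cycle, the same is true of the diffusion game.*

*Proof.* If $H$ is a cycle, then $A=\{a\}$. A position in $C$ reaches all of $C$ before time $T$, reaches $b$ at time $T$, and reaches $a$ at time $T+1$. In each of the stated settings, this gives the following.

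- A position in $C$ wins all of $C$ against any position outside $C$, and exactly $C$ against $b$.
- Against a position in $C$, position $b$ wins $A\cup\{b\}$, while a position in $A$ wins a subset of $A$.
- Against $b$, position $a$ wins all of $A$.

We now find an improvement in every profile.

If both players are in $C$, one of them wins nothing in $A$ and gains by moving to $b$. If one is in $C$ and the other in $A$, the latter gains by moving to $b$. If one is in $C$ and the other at $b$, the former gains by moving to $a$. In the profile $(a,b)$, position $b$ earns less than $\mu(C)$ and gains by moving to $c$.

The remaining profiles occur only in the Voronoi game with unit weights, where $|C|\ge2$. They involve some $a'\in A\setminus\{a\}$. Note that $\mathrm{td}(a,v)\le\mathrm{td}(a',v)$ for all $v\ne a'$.

Against $b$, position $a'$ wins a subset of $A\setminus\{a\}$ and gains by moving to $a$. Against $a$, it earns $1$ and gains by moving to $c$. If both players are in $A\setminus\{a\}$, let $a'$ be one who does not win $a$. By moving to $a$, she gains $a$ and $b$ and loses at most $a'$. ∎

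*Proof of necessity in Theorem 9.* Suppose that $G$ contains a cycle $a,b,c,\dots,q$ of length $k\ge4$. Use it as a gadget with the shortcut $\{a,q\}$ at time $T+1$. Set $\mu(a)=k$ and $\mu(q)=2$, and give its other vertices weight $1$. Position $b$ does not win $q$ against $a$, so Lemma 10 applies to both games.

If $G$ properly contains a triangle, it contains a triangle $b,c,q$ with a further edge $\{a,b\}$. Use the shortcut $\{b,q\}$ at time $T+1$, with $\mu(a)=4$, $\mu(q)=2$ and $\mu(b)=\mu(c)=1$. Then $a$ and $b$ reach $q$ simultaneously, so Lemma 10 applies to the Voronoi game.

To extend a gadget $H$ to $G$, give the other vertices total weight less than $1$. Let all other edges appear after every play inside $H$ has ended; in the diffusion game, the cycle $H$ then has no uncolored vertex. Improvements within $H$ gain at least $1$, so they persist.

If exactly one player is outside $H$, she earns less than $1$ and gains by entering $H$. If both are outside, one earns at most half of the total weight, and she wins all of $H$ by entering it. ∎

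### 4.2 Graphs whose cycles are triangles

**Lemma 11.** *The triangle is weight-stable for both games.*

*Proof.* Name the vertices so that $\tau_{ab}\le\tau_{bc}\le\tau_{ca}$. In the diffusion game, $x$ wins the third vertex $z$ against $y$ exactly if $\tau_{xz}<\tau_{yz}$. The Voronoi game additionally requires $\tau_{xz}\le\tau_{xy}$.

Suppose that $\tau_{bc}<\tau_{ca}$ and, in the Voronoi game, that also $\tau_{ab}=\tau_{bc}$. Then $b$ wins the third vertex against either opponent. So $b$ and a best response to $b$ form an equilibrium.

Otherwise, against $a$ or $b$, each position wins only itself. Against $c$, either both $a$ and $b$ win $\{a,b\}$, or each wins only itself. Assume by symmetry that $\mu(a)\ge\mu(b)$. Then $(a,c)$ is an equilibrium if $\mu(c)\ge\mu(b)$, and $(a,b)$ is one otherwise. ∎

**Theorem 12.** *If $G$ has no cycle of length at least four, then every weighted diffusion game on $G$ has an equilibrium, which can be found in linear time.*

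*Proof.* Every block is an edge or a triangle. The *branch* of a vertex of a block is its component after deleting the edges of that block. Let $M=\mu(V)$.

We first claim the following: if a best response to $x$ lies in a component $K$ of $G-x$ with $\mu(K)\le M/2$, then there is an equilibrium.

By Lemma 1, we may take this best response $y$ in the block that joins $x$ to $K$. Position $x$ colors $V\setminus K$, so $u(x,y)\ge M/2$. Moving within the branch of $x$ does not help, by Lemma 1. Moving into the branch of $y$ earns at most $\mu(K)$. So $(x,y)$ is an equilibrium unless the block has a third vertex $z$ with $u(z,y)>u(x,y)$, again by Lemma 1.

In that case, against $y$, position $z$ colors $x$, while position $x$ does not color $z$. Hence $\tau_{yz}\le\tau_{xz}<\tau_{xy}$. Thus $z$ colors all of $K$ against $x$ and is a best response. If $(x,z)$ were not an equilibrium either, the same argument would give $\tau_{xy}<\tau_{xz}$. This proves the claim.

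Now consider the incidence tree of the vertices and blocks of $G$, where blocks have weight zero, and take a weighted centroid. If it is a vertex, the claim applies to that vertex. If it is an edge block, the claim applies to either end.

Otherwise it is a triangle whose branches weigh at most $M/2$ each. If one of its vertices has a best response in its own branch, the claim applies. If not, each has a best response on the triangle, by Lemma 1. Then Lemma 11, with the branch weights as vertex weights, gives an equilibrium.

All branch weights can be computed in linear time. After that, the payoff of any pair of adjacent positions can be evaluated in constant time, and only linearly many pairs are needed. ∎

### 4.3 Trees

The following theorem, together with Lemma 11 and Theorem 12, completes the proof of Theorem 9. For unit weights, existence is due to [2].

**Theorem 13.** *Every weighted Voronoi game on a monotonically growing tree with $n$ vertices has an equilibrium, which can be found in $O(n\log n)$ time.*

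*Proof.* Let $y$ be a best response to $x$. The component $J_x(y)$ is entered through a boundary $e=\{b,b'\}$, so $U(y,x)=J_x(y)$ by Lemma 2(c). In particular, $e$ is a boundary of $y$, and $\mathrm{td}(x,b)<\tau_e=\mathrm{td}(y,b)$. Lemma 2(c) therefore also gives $U(x,y)=J_y(x)$.

Now let $x$ minimize $\beta$, let $y$ be a best response to $x$, and let $z$ be a best response to $y$. By the first paragraph, all assumptions of Lemma 3 on boundary components hold. So $(x,y)$ or $(y,z)$ is an equilibrium.

For any $x$, one traversal computes $\beta(x)$ and a best response $y$, namely the entry vertex of a heaviest boundary component other than $\{x\}$. Let $K$ be the component of $G-x$ containing $y$. Any $x'\notin K$ reaches $K$ only through $x$, so $\beta(x')\ge u(y,x')\ge\beta(x)$.

We keep a subtree of candidates, evaluate its unweighted centroid, and retain only the candidates in $K$. After $O(\log n)$ traversals, a minimizer of $\beta$ is among the evaluated vertices. ∎

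## 5 Voronoi games on 2-connected graphs

We return to unit weights. To *duplicate* a vertex of a cycle means to add a new vertex adjacent to its two neighbors. Let $\Theta_n$ be the $(n-1)$-cycle with one duplicated vertex.

**Theorem 14.** *For the Voronoi game, the following hold.*

- (a) *A Hamiltonian graph on at least ten vertices is stable if and only if it is a cycle.*
- (b) *There is an $n_0$ such that a 2-connected graph on $n\ge n_0$ vertices, other than $\Theta_n$, is stable if and only if it is a cycle.*

The proof rests on a list of forbidden subgraphs. We pass from a subgraph to the whole graph by adding late edges, as in [9, Corollary 11].

**Lemma 15.** *A connected graph is not stable for the Voronoi game if it contains one of the following subgraphs:*

1. *a $k$-cycle, $k\in\{3,4\}$, with a pendant vertex at one vertex and a path of $k+1$ further vertices at an adjacent one;*
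2. *a 5-cycle with a path of five further vertices at one vertex;*
3. *a 6-cycle with a tree of four further vertices attached at one vertex;*
4. *$K_{2,3}$ with three pendant vertices at a vertex of degree three;*
5. *a $k$-cycle, $k\ge7$, with a tree of three further vertices attached at one vertex;*
6. *a cycle of length $\ell\ge52$ with two duplicates, of the same vertex or of different vertices.*

*In 3 and 5, the tree is rooted at the cycle vertex and may branch there.*

*Proof.* For each listed graph, we give it or a connected subgraph of it a schedule that has no equilibrium and has $\beta>1$ everywhere. Call this subgraph $H$. The condition on $\beta$ will be immediate from the constructions.

This suffices. Add the remaining vertices one at a time, each by one edge that appears later than all temporal distances so far. Let all other edges appear later still. Two positions in $H$ then keep their payoffs. In any other profile, the position that was added later wins only itself, and it gains by moving into $H$.

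*Graphs 1–4.* These are gadgets with $|A|>|C|$ and shortcuts at time $T+1$. By Lemma 10, it suffices to name two vertices of $C$ that $a$ and $b$ reach simultaneously.

1. Let $b$ be the cycle vertex carrying the path $A$, and let $q$ carry the pendant vertex. The shortcut is $\{b,q\}$. There are ties at $q$ and its pendant vertex.
2. Let the cycle be $b,c,c',q',q$, with the path $A$ at $b$. The shortcut is $\{b,q\}$. There are ties at $q$ and $q'$.
3. Let the cycle be $a,b,c,c',q',q$, with the tree at $a$. The shortcut is $\{a,q\}$. There are ties at $q$ and $q'$.
4. Let the sides be $\{a,c\}$ and $\{b,q,q'\}$, with the pendant vertices at $a$. The shortcuts are $\{a,q\}$ and $\{a,q'\}$. There are ties at $q$ and $q'$.

*Graph 5.* Use a segment schedule with one segment $X$ of size $s$, where $s=4$ for odd $k$ and $s=5$ for even $k$. The other cycle vertices are singletons $1,\dots,k-s$ in this order, and the tree is attached at $2$. As $k-s$ is odd, $g(i,X)$ is $0$ for odd $i$ and $2$ for even $i$.

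If the players occupy two singletons, one of them does not win the tree. She scores at most $\frac12$, whereas $X$ would score at least $1$.

If they occupy $X$ and a singleton $i$, then $i$ must match the score $\frac72$ of vertex $1$. So $i$ is odd and wins the tree, and $X$ scores $s/2\le\frac52$. But $g(2,i)\le1$, so moving from $X$ to $2$ scores at least $3$.

If they occupy the same segment, they share at most five vertices. By (2), every position has a response that earns at least $4$.

*Graph 6.* Let $\delta\le\ell/2$ be the distance between the two duplicated vertices.

First suppose that $\delta\le21$. Take a shortest path on the cycle between the two duplicated vertices and extend it by one edge at each end. Let $C$ consist of this path and the two duplicates, and let $c$ be an end of the path. Let $b$ be the cycle vertex next to $c$ outside $C$, and let $A$ be the rest of the cycle. Then $|C|\le26<|A|$.

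For each duplicate, let its neighbor nearer to $c$ have distance $j$ from $c$. Make the edge to this neighbor a shortcut at time $T+j+2$, and put the other edge into the tree on $C$. Both $a$ and $b$ reach the duplicate at time $T+j+2$, so Lemma 10 applies.

Now suppose that $\delta\ge22$. Delete one edge at each duplicate, so that the duplicates become pendant vertices at cycle vertices $0$ and $D=\delta-2$. Then $D\ge20$ and $\ell-D\ge D+4$. Choose $\eta\in\{1,2\}$ with $D-\eta$ odd, and $\kappa\in\{9,10\}$ with $\ell-9-\kappa$ even. Use the four disjoint segments
$$X_1=[1,9],\quad X_2=[D-\eta-8,\,D-\eta],\quad Y_1=[-\kappa-1,\,-2],\quad Y_2=[D+\eta+1,\,D+\eta+\kappa],$$
and make all other segments singletons.

The parities give $g(X_i,Y_j)=0$ for all $i,j$, and $g(X_1,X_2)\ge1$. The distances to $0$ and $D$ are as follows.

| | $X_1$ | $Y_1$ | $X_2$ | $Y_2$ |
|---|---|---|---|---|
| to $0$ | $1$ | $2$ | $D-\eta-8$ | $\ge D-\eta-6$ |
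| to $D$ | $D-9$ | $\ge D-7$ | $\eta$ | $\eta+1$ |

So $X_i$ wins both pendant vertices against $Y_i$, while two segments with different indices win one each. Let $j\ne i$.

- Against $Y_i$, segment $X_i$ scores $6.5$, and $X_j$ and $Y_j$ score at most $6$.
- Against $X_i$, segment $Y_j$ scores $\kappa/2+1\ge5.5$, and $Y_i$ and $X_j$ score at most $5$.

These responses form the cycle $Y_1,X_1,Y_2,X_2$, so no two large segments are mutually best. A singleton scores at most $2.5$, while some large segment always scores at least $3.5$. Two players in one segment share at most ten vertices, and by (2) either could earn more than $20$ elsewhere. ∎

*Proof of Theorem 14.* Cycles are stable by Theorem 4. Conversely, let $G$ be stable and 2-connected, and let $Z$ be a longest cycle, of length $\ell$.

An *ear* is a path with distinct ends on $Z$ that has no other vertex and no edge in common with $Z$. Its ends split $Z$ into paths $P_1$ and $P_2$ with lengths $|P_1|\le|P_2|$. Every ear $P$ has $|P|\le|P_1|$, since $Z$ is longest. The cycle $P\cup P_1$ has length $k=|P|+|P_1|$. The inner vertices of $P_2$ can serve as pendant paths at the ends of $P$.

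(a) Here every ear is a chord. The path $P_2$ has $\ell-k$ inner vertices, and at least four of them. Since $\ell\ge10$, we find graph 1 if $k\le4$, graph 2 if $k=5$, graph 3 if $k=6$, and graph 5 if $k\ge7$. So there is no chord.

(b) For every $r$, each sufficiently large 2-connected graph contains a subdivision of the $r$-cycle or of $K_{2,r}$ [3, Proposition 9.4.2]. We use this with $r=52$.

Suppose that $G$ contains a subdivision of $K_{2,6}$, and let $k$ be the total length of the two longest of its six paths. The other paths supply pendant vertices at a common end. We find graph 5 if $k\ge7$ and graph 3 if $k=6$. If $k\le5$, then five paths have length two, and we find graph 4.

Hence $\ell\ge52$. Unless $|P|=|P_1|=2$, an ear $P$ yields one of the graphs 1, 2, 3 and 5, as in (a). By 2-connectivity, every edge outside $Z$ lies on an ear. So $Z$ has no chord, and each vertex outside $Z$ has two neighbors on $Z$ at distance two. By graph 6, there is at most one such vertex. Its neighbors are pairwise at distance two on $Z$, so it has exactly two. Thus $G$ is a cycle or $\Theta_n$. ∎

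We also obtain a version of Theorem 9 for the original, unweighted games.

**Corollary 16.** *Let $\mathcal C$ be a class of connected graphs that is closed under attaching pendant vertices. All its members are stable for the diffusion game if and only if none has a cycle of length at least four. All are stable for the Voronoi game if and only if all are trees.*

*Proof.* Sufficiency follows from Theorems 12 and 13. For the Voronoi game, repeatedly attaching pendant vertices to any cycle produces graph 1, 2, 3 or 5 of Lemma 15.

For the diffusion game, take the counterexample from Section 4.1 with rational weights, and scale them to integers that are at least $2$. Attach $\mu(v)-1$ leaves to each vertex $v$, by edges that appear after all plays have ended. Two original positions then earn their weighted payoffs.

A player on a leaf earns $1$ against an original position, and at least $2$ after moving to a free original vertex. If both players are on leaves, one earns at most half of all vertices. By moving to an original vertex, she wins all but one. ∎

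## 6 Non-strict Voronoi games

A *non-strict* walk may traverse several edges in one time step. For $x\ne v$, the distance $\mathrm{td}(x,v)$ is then the first $t$ for which $x$ and $v$ are connected in $G_t$, or $\infty$ if there is none. As before, $\mathrm{td}(x,x)=0$. Each of $k\ge2$ players wins the vertices that she reaches strictly before all others.

Boehmer et al. [2, Section 5] conjectured that two players always have an equilibrium on growing trees. Neither the restriction to trees nor the restriction to two players is needed. The proof uses the heavy-path decomposition of Sleator and Tarjan [11].

**Theorem 17.** *On every monotonically growing graph, the non-strict Voronoi game has a Nash equilibrium, for any number of players and any positive vertex weights.*

*Proof.* Call the singletons, the components of the layers, and $V$ itself *clusters*. They form a rooted tree under inclusion. A player wins the largest cluster that contains her position and no other player. She wins nothing if she shares her position. If $k\ge|V|$, any profile that occupies all vertices is therefore an equilibrium. So let $k<|V|$.

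In each non-singleton cluster, declare one child of maximum weight *heavy*. All other clusters, including $V$, are *light*. Let $L(v)$ be the smallest light cluster containing $v$. Every light cluster equals $L(v)$ for exactly one $v$, which is found by following heavy children.

Place the players on a set $P$ of $k$ vertices with the largest values $\mu(L(v))$. Let $\theta$ be the smallest of these $k$ values.

*Every player earns at least $\theta$.* Let the player at $v$ win the cluster $K$. If $K\supseteq L(v)$, we are done. Otherwise $K$ is a heavy child, and one of its light siblings contains some $w\in P$. That sibling contains $L(w)$, so $\mu(K)\ge\mu(L(w))\ge\theta$.

*Every cluster disjoint from $P$ weighs at most $\theta$.* It suffices to consider a maximal such cluster $K$. A sibling of $K$ contains some $v\in P$. Let $w\in K$ be the vertex reached from $K$ by following heavy children.

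If $K$ were heavy, then $L(w)$ would contain the parent of $K$, while $L(v)$ lies in a light sibling. This would give $\mu(L(w))>\mu(L(v))$ and hence $w\in P$, a contradiction. So $K=L(w)$ with $w\notin P$, and $\mu(K)\le\theta$.

Finally, a deviating player wins either nothing or a cluster free of the other players. If this cluster contains her old position, it is contained in the cluster she won before. Otherwise it is disjoint from $P$ and weighs at most $\theta$. In neither case does she gain. ∎

## 7 Conclusion

For monotonically growing graphs, we have classified the underlying graphs that guarantee an equilibrium in the weighted 2-player games. For non-strict Voronoi games, every graph does.

With unit weights and strict walks, the picture is finer, as Theorems 4 and 8 show, and a classification of all individual graphs remains open. For the Voronoi game on large 2-connected graphs, the only missing case is $\Theta_n$. We expect it to be stable, but have not proved this. It would also be interesting to find the counterpart of Theorem 14 for the diffusion game.
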